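\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[Stochastic Perron's method from one inequality]{Stochastic Perron's method for HJB equations from one pathwise inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bayraktar and S\^{\i}rbu: under comparison, the strong and weak value functions of a stochastic control problem and the two stochastic Perron envelopes all equal the viscosity solution of the Hamilton-Jacobi-Bellman (HJB) equation, whose terminal value is the face-lifted pay-off. One pathwise inequality shows that both envelopes compare locally with smooth functions, up to and including the terminal time. The viscosity properties then follow by choosing the smooth function. We need no lattice property, no monotone approximation of the envelopes and no dynamic programming principle.
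\end{abstract}

\maketitle

\section{Introduction}

Bayraktar and S\^{\i}rbu developed the stochastic version of Perron's method in \cite{bs-linear} and \cite{bs-dynkin}, and applied it to stochastic control in \cite{bs}. They enclose the strong and weak value functions between the supremum $v^-$ of stochastic sub-solutions and the infimum $v^+$ of stochastic super-solutions. They prove that $v^-$ is a viscosity super-solution and $v^+$ a viscosity sub-solution, both of the HJB equation and of an equation for its terminal value. By comparison, all four functions coincide before the terminal time.

Our aim is to give a simpler proof of this result which
\begin{enumerate}
\item keeps its generality, including unbounded control sets and the face-lift;
\item also gives the two one-sided theorems of \cite{bs}, which do not assume comparison;
\item takes from outside only It\^o's formula, optional sampling, and existence and uniqueness for Lipschitz SDEs.
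\end{enumerate}

The proof in \cite{bs} starts by showing that the two classes are closed under maxima and minima, respectively. It then makes four bump constructions, one in the interior and one at the terminal time for each envelope. Each needs a monotone approximation of the envelope, taken from \cite{bs-linear}, a Dini argument on an annulus, taken from \cite{bs-dynkin}, and a stopping argument. We replace all of this by Proposition~\ref{prop:local}. Three changes make that possible.
\begin{enumerate}
\item We patch a smooth function with \emph{finitely many} semi-solutions at once. They come directly from a finite subcover, so neither the lattice property nor an approximating sequence is needed.
\item We stop when the state leaves \emph{the set where the patch is active}, rather than a ball. It then makes no difference whether the state starts inside or outside this set. The stopping argument becomes an inequality, \eqref{eq:key}, that holds along every continuous path and serves both envelopes.
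\item We state the outcome as a \emph{local comparison principle} on compact sets that may meet the terminal time. It is proved once and applied four times.
\end{enumerate}

Let us place these arguments in the literature. The theorems, the two classes and the overall strategy belong to \cite{bs}. So do the idea of using a constant control up to an exit time and then the control of a sub-solution, the idea of following the largest of several sub-solutions, and the form of the terminal barriers. The bump construction for viscosity solutions is due to Ishii \cite{ishii}. Inequality \eqref{eq:key} is a form of the classical switching principle for super-martingales \cite[Chapter II]{neveu}, whose counterpart in potential theory is the pasting lemma \cite[Chapter 7]{hkm}. Describing viscosity solutions by comparison with smooth functions is also classical \cite[Chapter 2]{cc}. Passing an interior constraint to the terminal time is the usual approach to face-lifting (see \cite{bcs} and \cite[Lemma 4.3.2]{pham}); we shorten that step with the penalty $\eps/(T-t)$ from \cite[Section 8]{cil}.

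The method has since been adapted to state constraints \cite{rokhlin}, to games \cite{sirbu-games}, to Markov strategies \cite{sirbu-asymptotic} and, recently, to boundary control problems \cite{bde}. The proofs in \cite{rokhlin, sirbu-games, sirbu-asymptotic} keep the lattice property, the monotone approximation and separate bump constructions. Value functions can also be characterized through the weak dynamic programming principle \cite{bt}, through regularization of viscosity solutions \cite{swiech}, or through convex duality \cite{fv}. Those works do not treat the envelopes $v^\pm$, which are part of the statement proved here. We know of no shorter proof of that statement.

Section~\ref{sec:setup} recalls the framework. Section~\ref{sec:local} proves the local comparison principle, and is the only place where a semi-solution is constructed. Sections~\ref{sec:sub} and~\ref{sec:super} deduce Theorems 3.1 and 4.1 of \cite{bs}, and Section~\ref{sec:ver} gives its main result, Theorem 5.1, together with Lemma 5.1. (These numbers refer to the arXiv version.)

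\section{Setup}\label{sec:setup}

Fix $T>0$, a non-empty closed set $U\subset\R^\ell$ and an open set $\cO\subset\R^d$, and put $Q=[0,T]\times\cO$. Open sets, closures and boundaries in space-time are always relative to $Q$. Functions of $x$ are regarded as functions on $Q$ when convenient. The state equation is
\begin{equation}\label{eq:sde}
dX_t=b(t,X_t,u_t)\,dt+\sigma(t,X_t,u_t)\,dW_t,
\end{equation}
where $W$ is a $d'$-dimensional Brownian motion and $b,\sigma$ are continuous on $[0,T]\times\R^d\times U$. We fix a continuous gauge $\psi:\cO\to(0,\infty)$, and say that a function has \emph{$\psi$-growth} if its absolute value is at most $C\psi$ for some constant $C$. The pay-off $g:\cO\to\R$ is measurable and has $\psi$-growth.

For $a\in U$, a symmetric matrix $M$ and a smooth function $\varphi$, let
\begin{align*}
H(t,x,p,M)&=\sup_{a\in U}\Big[b(t,x,a)\cdot p+\tfrac12\operatorname{Tr}\big(\sigma\sigma^{\top}(t,x,a)M\big)\Big],\\
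\cL^a\varphi&=\varphi_t+b(\cdot,a)\cdot\varphi_x+\tfrac12\operatorname{Tr}\big(\sigma\sigma^{\top}(\cdot,a)\varphi_{xx}\big).
\end{align*}
We abbreviate $H(t,x,\varphi_x,\varphi_{xx})$ by $H[\varphi](t,x)$, so that $\sup_a\cL^a\varphi=\varphi_t+H[\varphi]$. We also fix a continuous real function $G(t,x,p,M)$ and define $G[\varphi]$ in the same way.

\begin{Assumption}[{\bf Hamiltonian}]\label{as:H}\hfill
\begin{enumerate}
\item If $H<\infty$ at a point, then $G\ge0$ there.
\item $H$ is finite and continuous on the open set $\{G>0\}$.
\end{enumerate}
\end{Assumption}

The HJB equation and the equation for its terminal value are
\begin{align}
\min\{-v_t-H[v],\ G[v]\}&=0\quad\text{on }[0,T)\times\cO,\label{eq:pde}\\
\min\{w-g,\ G[w](T,\cdot)\}&=0\quad\text{on }\cO.\label{eq:term}
\end{align}
Both are understood in the viscosity sense \cite{cil}. Super-solutions are lower semi-continuous (LSC) and sub-solutions are upper semi-continuous (USC). They are tested at points where they are finite, including points with $t=0$. As usual, a test function need only be defined near the point of contact, and we may take the local extremum to be strict and equal to zero.

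For the \emph{strong formulation}, fix a Brownian motion with its completed natural filtration $(\F_t)$. An \emph{initial condition} is a pair $(\tau,\xi)$, where $\tau\le T$ is a stopping time and $\xi$ is an $\F_\tau$-measurable, $\cO$-valued random variable with $\E[\psi(\xi)]<\infty$. Let $\cU_{\tau,T}$ be the set of bounded, predictable, $U$-valued processes on $(\tau,T]$.

\begin{Assumption}[{\bf Strong formulation}]\label{as:strong}
For a constant $C$ and a non-decreasing function $\Lambda$,
\begin{align*}
|b(t,0,a)|+|\sigma(t,0,a)|&\le C(1+|a|),\\
|b(t,x,a)-b(t,y,a)|+|\sigma(t,x,a)-\sigma(t,y,a)|&\le\Lambda(|a|)\,|x-y|.
\end{align*}
For every initial condition $(\tau,\xi)$ and every $u\in\cU_{\tau,T}$, the unique strong solution $X=X^{u;\tau,\xi}$ of \eqref{eq:sde} with $X_\tau=\xi$ stays in $\cO$, and $\E[\sup_{\tau\le t\le T}\psi(X_t)]<\infty$.
\end{Assumption}

A \emph{weak control} from $(s,x)\in Q$ consists of a filtered probability space satisfying the usual conditions, a Brownian motion $W$ for that filtration, a bounded predictable $U$-valued process $u$, and a continuous adapted $\cO$-valued solution $X$ of \eqref{eq:sde} on $[s,T]$, with $X_s=x$ and $\E[\sup_{s\le t\le T}\psi(X_t)]<\infty$. The two value functions are
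\[
V(s,x)=\sup_{u\in\cU_{s,T}}\E[g(X_T^{u;s,x})],\qquad
\mathfrak V(s,x)=\sup_{\text{weak controls from }(s,x)}\E[g(X_T)].
\]

\begin{Definition}\label{def:classes}
Let $v:Q\to\R$ be continuous with $\psi$-growth.
\begin{enumerate}
\item We call $v$ a \emph{stochastic sub-solution}, and write $v\in\cV^-$, if $v(T,\cdot)\le g$ and there is a constant $L(v)$ with the following property. For each initial condition $(\tau,\xi)$, some $u\in\cU_{\tau,T}$ with $|u|\le L(v)$ satisfies
\[
v(\tau,\xi)\le\E\big[v(\rho,X_\rho^{u;\tau,\xi})\,\big|\,\F_\tau\big]
\quad\text{for all stopping times }\rho\in[\tau,T].
\]
\item We call $v$ a \emph{stochastic super-solution}, and write $v\in\cV^+$, if $v(T,\cdot)\ge g$ and $v(t,X_t)$ is a super-martingale under every weak control.
\end{enumerate}
\end{Definition}

The envelope $v^-=\sup\cV^-$ is LSC and the envelope $v^+=\inf\cV^+$ is USC. Taking expectations at time $T$ in the definition gives the outer inequalities in
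\begin{equation}\label{eq:sandwich}
v^-\le V\le\mathfrak V\le v^+\quad\text{on }Q.
\end{equation}
The middle one holds because, under Assumption~\ref{as:strong}, each strong control defines a weak control.

\begin{Remark}
Assumption~\ref{as:H} follows from Assumption 2.1 of \cite{bs}, since $\{G>0\}$ lies in the interior of the domain of $H$. Assumption~\ref{as:strong} collects what we use of Assumptions 3.1--3.3 there. Continuity of $b$ and $\sigma$ is a hypothesis of Theorems 4.1 and 5.1 of \cite{bs}. It is not listed in Theorem 3.1 of that paper, but is used in its proof.
\end{Remark}

\section{Comparison with smooth functions}\label{sec:local}

For $S\subset Q$ we write $S_T=S\cap\{t=T\}$.

\begin{Proposition}\label{prop:local}
\emph{(Local comparison)} Let $K\subset Q$ be compact and let $\varphi\in C^{1,2}(Q)$.
\begin{enumerate}
\item[(a)] Let Assumption~\ref{as:strong} hold, let $g$ be LSC and let $\cV^-\ne\emptyset$. Suppose that $\cL^a\varphi\ge0$ on $K$ for \emph{some} $a\in U$. If $\varphi<v^-$ on $\partial K$ and $\varphi<g$ on $K_T$, then $\varphi<v^-$ on $K$.
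\item[(b)] Let $g$ be USC and let $\cV^+\ne\emptyset$. Suppose that $\cL^a\varphi\le0$ on $K$ for \emph{every} $a\in U$. If $\varphi>v^+$ on $\partial K$ and $\varphi>g$ on $K_T$, then $\varphi>v^+$ on $K$.
\end{enumerate}
\end{Proposition}

\begin{proof}
In case (a) put $\cW=\cV^-$. In case (b) put $\cW=-\cV^+$ and replace $\varphi,g$ by $-\varphi,-g$. In both cases $g$ is now LSC, $\varphi<\sup\cW$ on $\partial K$, and $\varphi<g$ on $K_T$. By semi-continuity and compactness, these inequalities persist when a small positive constant is added to $\varphi$. It is therefore enough to prove that $\varphi\le\sup\cW$ on $K$.

\smallskip\noindent\textbf{Step 1.} \emph{The patch.}
The open sets $\{w>\varphi\}$, $w\in\cW$, cover $\partial K$. Hence there are $v_1,\dots,v_n\in\cW$, $n\geq1$, such that $v:=v_1\vee\dots\vee v_n>\varphi$ on $\partial K$. Define
\[
f=\begin{cases}v\vee\varphi&\text{on }K,\\ v&\text{on }Q\setminus K,\end{cases}
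\qquad N=\{z\in K:\varphi(z)>v(z)\}.
\]
Since $v>\varphi$ on $\partial K$, the function $f$ is continuous and the set $N$ is open. Moreover,
\[
f=\varphi\ \text{ on }\overline N,\qquad f=v\ \text{ outside }N,\qquad f\ge v\ \text{ on }Q.
\]
We have $f(T,\cdot)\le g$, and $f$ has $\psi$-growth because $\psi$ is bounded away from zero on $K$. It remains to verify the sub-martingale requirement. Then $f\in\cW$, and so $\varphi\le f\le\sup\cW$ on $K$.

\smallskip\noindent\textbf{Step 2.} \emph{The pathwise inequality.}
Let $Z_t=(t,X_t)$, $\tau\le t\le T$, be any continuous path in $Q$, and set
\[
\theta=\inf\{t\ge\tau:Z_t\notin N\}\wedge T,\qquad I=\min\{i:v_i(Z_\theta)=v(Z_\theta)\}.
\]
Then, for every $\rho\in[\tau,T]$,
\begin{equation}\label{eq:key}
f(Z_\rho)-f(Z_\tau)\ \ge\
\underbrace{\varphi(Z_{\rho\wedge\theta})-\varphi(Z_\tau)}_{A}
\ +\ \underbrace{v_I(Z_{\rho\vee\theta})-v_I(Z_\theta)}_{B}.
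\end{equation}
To see this, write the left side as
\[
\big[f(Z_{\rho\wedge\theta})-f(Z_\tau)\big]+\big[f(Z_{\rho\vee\theta})-f(Z_\theta)\big].
\]
The first bracket equals $A$: both vanish if $\theta=\tau$, and otherwise the path stays in $\overline N$ during $[\tau,\theta]$. The second bracket is at least $B$. Indeed, both vanish if $\rho\le\theta$. Otherwise $\theta<T$, so $Z_\theta\notin N$ and $f(Z_\theta)=v_I(Z_\theta)$, while $f\ge v_I$ everywhere.

\smallskip\noindent\textbf{Step 3.} \emph{Conditional expectations.}
Let $X$ be the state under a strong or weak control $u$, and let $\tau\le\rho$ be stopping times. Then $\theta$ is a stopping time and $I$ is $\F_\theta$-measurable. The variable $A$ is bounded, and the other terms of \eqref{eq:key} are integrable by $\psi$-growth. Since $u$ is bounded and $Z_t\in K$ for $\tau\le t<\theta$, the stochastic integrand in It\^o's formula for $A$ is bounded. Thus
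\[
\E[A\,|\,\F_\tau]=\E\Big[\int_\tau^{\rho\wedge\theta}\cL^{u_t}\varphi(Z_t)\,dt\,\Big|\,\F_\tau\Big].
\]
By \eqref{eq:key}, the desired inequality $f(Z_\tau)\le\E[f(Z_\rho)\,|\,\F_\tau]$ holds as soon as
\begin{equation}\label{eq:two}
\cL^{u_t}\varphi(Z_t)\ge0\ \text{ for }\tau<t<\theta,
\qquad\text{and}\qquad \E[B\,|\,\F_\theta]\ge0.
\end{equation}

In case (b), every weak control satisfies \eqref{eq:two}. The first condition is the hypothesis on $\varphi$. The second is optional sampling for the continuous sub-martingale $v_i(Z)$, used on the event $\{I=i\}\in\F_\theta$. So $f(Z)$ is a sub-martingale and $f\in\cW$.

In case (a), fix an initial condition $(\tau,\xi)$. Compute $\theta$ and $I$ along $Y=X^{a;\tau,\xi}$, the solution with constant control $a$. By Assumption~\ref{as:strong}, $(\theta,Y_\theta)$ is an initial condition. Let $u^i$ be the control that Definition~\ref{def:classes} provides for $v_i$ at $(\theta,Y_\theta)$, and put
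\[
u=a\,1_{(\tau,\theta]}+\sum_{i=1}^n1_{\{I=i\}}\,u^i\,1_{(\theta,T]}.
\]
This control is predictable and does not depend on $\rho$. It is bounded by $|a|\vee\max_iL(v_i)$, a constant that does not depend on $(\tau,\xi)$. By pathwise uniqueness, $X^{u;\tau,\xi}$ equals $Y$ up to time $\theta$, and afterwards equals $X^{u^i;\theta,Y_\theta}$ on $\{I=i\}$. In particular it has the same $\theta$ and $I$ as $Y$. The first condition in \eqref{eq:two} holds by the choice of $a$. The second holds by the defining property of $u^i$, applied to the stopping time $\rho\vee\theta$ on $\{I=i\}$. Hence $f\in\cW$.
\end{proof}

We will take $K$ to be a \emph{cylinder} around a point $z_0=(t_0,x_0)$ of $Q$,
\[
K_r(z_0)=\{(t,x)\in[0,T]\times\R^d:\ |t-t_0|\le r,\ |x-x_0|\le r\},
\]
with $r>0$ small enough that it lies in $Q$. Since boundaries are relative to $Q$, we have $z_0\notin\partial K$ even if $t_0=0$ or $t_0=T$. When $t_0=T$, the set $(\partial K)_T$ is the sphere $\{T\}\times\{|x-x_0|=r\}$. The next observation allows us to check boundary inequalities on this sphere alone.

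\begin{Lemma}\label{lem:tilt}
Let $S\subset Q$ be compact, and let $h:S\to(-\infty,\infty]$ be LSC and positive on $S_T$. Then $h+k(T-t)>0$ on $S$ for all large $k$.
\end{Lemma}

\begin{proof}
The sets $\{h+k(T-t)>0\}$ are open in $S$, increase with $k$ and cover $S$.
\end{proof}

\section{The supremum of stochastic sub-solutions}\label{sec:sub}

Let $\tilde v$ be the LSC function that equals $v^-$ for $t<T$ and has terminal value
\[
\tilde v(T,x)=v^-(T-,x):=\liminf_{(t,y)\to(T,x),\ t<T}v^-(t,y).
\]
Since $v^-$ is LSC, we have $\tilde v\ge v^-$.

\begin{Theorem}\label{thm:sub}
\emph{(The lower envelope)} Let Assumptions~\ref{as:H}-(1) and~\ref{as:strong} hold, let $g$ be LSC and let $\cV^-\neq\emptyset$. Then $v^-$ is a viscosity super-solution of \eqref{eq:pde}, and $v^-(T-,\cdot)$ is a viscosity super-solution of \eqref{eq:term}.
\end{Theorem}

\begin{proof}\hfill

\noindent\textbf{Step 1.} \emph{The equation.}
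Let $v^--\varphi$ have a strict local minimum, equal to zero, at a point $z_0$ with $t_0<T$. Suppose that $\cL^a\varphi(z_0)>0$ for some $a$. Then Proposition~\ref{prop:local}(a) applies on a small cylinder around $z_0$ that misses $\{t=T\}$. It gives $\varphi(z_0)<v^-(z_0)$, which is false. Hence $\varphi_t+H[\varphi]\le0$ at $z_0$. In particular $H[\varphi](z_0)<\infty$, and so $G[\varphi](z_0)\ge0$.

\smallskip\noindent\textbf{Step 2.} \emph{The terminal inequality for $g$.}
Fix $x_0\in\cO$, $c<g(x_0)$ and $a\in U$. Choose $K=K_r(T,x_0)$ with $c<g$ on $K_T$. As $v^-$ is bounded below on $K$, there is $\lambda>0$ such that $\phi(x)=c-\lambda|x-x_0|^2$ satisfies $\phi<v^-$ on $(\partial K)_T$. Let $\varphi=\phi-k(T-t)$. For large $k$ we have $\cL^a\varphi=k+\cL^a\phi\ge0$ on $K$ and, by Lemma~\ref{lem:tilt}, $\varphi<v^-$ on $\partial K$. Proposition~\ref{prop:local}(a) gives $c<v^-(T,x_0)$. Therefore $v^-(T-,\cdot)\ge v^-(T,\cdot)\ge g$.

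\smallskip\noindent\textbf{Step 3.} \emph{The terminal inequality for $G$.}
Let $\phi\in C^2(\cO)$ be such that $\tilde v(T,\cdot)-\phi$ has a strict local minimum, equal to zero, at $x_0$. Let $K=K_r(T,x_0)$ with $r$ small. By Lemma~\ref{lem:tilt} and compactness, there are $k$ and $\delta>0$ such that
\[
h:=\tilde v-\phi+k(T-t)\ge\delta\quad\text{on }\partial K.
\]
Since $h(T,x_0)=0$, the definition of $\tilde v(T,x_0)$ yields a point of $K\setminus K_T$ where $h<\delta$. For small $\eps>0$, the function $h+\eps/(T-t)$ is also less than $\delta$ at that point. This function is LSC on $K\setminus K_T$, exceeds $\delta$ on $\partial K$, and tends uniformly to $+\infty$ as $t\uparrow T$. It therefore attains its minimum at some $z_r\in K\setminus(K_T\cup\partial K)$. Step 1, with the test function $\phi-k(T-t)-\eps/(T-t)$, gives $G[\phi](z_r)\ge0$. Letting $r\downarrow0$ we obtain $G[\phi](T,x_0)\ge0$.
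\end{proof}

\section{The infimum of stochastic super-solutions}\label{sec:super}

\begin{Theorem}\label{thm:super}
\emph{(The upper envelope)} Let Assumption~\ref{as:H}-(2) hold, let $g$ be USC and let $\cV^+\neq\emptyset$. Then $v^+$ is a viscosity sub-solution of \eqref{eq:pde}, and $v^+(T,\cdot)$ is a viscosity sub-solution of \eqref{eq:term}.
\end{Theorem}

\begin{proof}\hfill

\noindent\textbf{Step 1.} \emph{The equation.}
Let $v^+-\varphi$ have a strict local maximum, equal to zero, at a point $z_0$ with $t_0<T$. Suppose that $G[\varphi]>0$ and $\varphi_t+H[\varphi]<0$ at $z_0$. By Assumption~\ref{as:H}-(2), $\sup_a\cL^a\varphi<0$ near $z_0$. Proposition~\ref{prop:local}(b), on a small cylinder around $z_0$ that misses $\{t=T\}$, gives $\varphi(z_0)>v^+(z_0)$, a contradiction.

\smallskip\noindent\textbf{Step 2.} \emph{The terminal equation.}
Let $\phi\in C^2(\cO)$ be such that $v^+(T,\cdot)-\phi$ has a strict local maximum, equal to zero, at $x_0$. Suppose that $\phi(x_0)>g(x_0)$ and $G[\phi](T,x_0)>0$. For a small cylinder $K=K_r(T,x_0)$, we then have $\phi>g$ on $K_T$ and $\phi>v^+$ on $(\partial K)_T$, and $H[\phi]$ is bounded on $K$. Let $\varphi=\phi+k(T-t)$. For large $k$ we have $\sup_a\cL^a\varphi=-k+H[\phi]\le0$ on $K$ and, by Lemma~\ref{lem:tilt}, $\varphi>v^+$ on $\partial K$. Proposition~\ref{prop:local}(b) gives $\phi(x_0)>v^+(T,x_0)$, again a contradiction.
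\end{proof}

\section{Verification by comparison}\label{sec:ver}

The remaining hypotheses are the two comparison principles assumed in \cite{bs}. The second is assumed there in the larger class of functions bounded by $C(1+\psi)$.

\begin{Assumption}[{\bf Comparison}]\label{as:comp}
Let $w_1$ be USC and $w_2$ be LSC, both with $\psi$-growth. Then $w_1\le w_2$ in each of the following cases:
\begin{enumerate}
\item $w_1$ is a viscosity sub-solution and $w_2$ a viscosity super-solution of \eqref{eq:term};
\item $w_1$ and $w_2$ are defined on $Q$, $w_1$ is a viscosity sub-solution and $w_2$ a viscosity super-solution of \eqref{eq:pde}, and $w_1(T,\cdot)\le w_2(T,\cdot)$.
\end{enumerate}
\end{Assumption}

\begin{Theorem}\label{thm:main}
\emph{(Bayraktar--S\^{\i}rbu)} Let Assumptions~\ref{as:H}, \ref{as:strong} and~\ref{as:comp} hold, let $g$ be continuous, and let $\cV^-$ and $\cV^+$ be non-empty. Among continuous functions with $\psi$-growth, \eqref{eq:term} has exactly one viscosity solution $\hat g$, and \eqref{eq:pde} has exactly one viscosity solution $v\in C(Q)$ with $v(T,\cdot)=\hat g$. Moreover,
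\[
v=v^-=V=\mathfrak V=v^+\quad\text{on }[0,T)\times\cO.
\]
In particular, $V(t,y)$ and $\mathfrak V(t,y)$ tend to $\hat g(x)$ as $(t,y)\to(T,x)$ with $t<T$.
\end{Theorem}

\begin{proof}
By \eqref{eq:sandwich} and the upper semi-continuity of $v^+$, we have $v^-\le\tilde v\le v^+$ on $Q$. These functions lie between a member of $\cV^-$ and a member of $\cV^+$, so they have $\psi$-growth. Theorems~\ref{thm:sub} and~\ref{thm:super} allow us to apply Assumption~\ref{as:comp} twice. Part (1) gives $v^+(T,\cdot)\le\tilde v(T,\cdot)$, and then part (2) gives $v^+\le\tilde v$ on $Q$.

Thus $v:=\tilde v=v^+$ is continuous and solves \eqref{eq:pde}, and $\hat g:=v(T,\cdot)$ solves \eqref{eq:term}. Both uniqueness claims follow from Assumption~\ref{as:comp}. For $t<T$ we have $v^-=\tilde v=v^+$, so equality holds throughout \eqref{eq:sandwich}.
\end{proof}

\begin{Remark}
\emph{(Dynamic programming)} As in \cite{bs}, the dynamic programming principle is a consequence. By the theorem, $V$ is Borel and has $\psi$-growth. Let $t<T$ and let $\rho\in[t,T]$ be a stopping time. Any $v_1\in\cV^-$ and $v_2\in\cV^+$ satisfy $v_1\le V\le v_2$, so Definition~\ref{def:classes} and optional sampling give
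\[
v_1(t,x)\le\sup_{u\in\cU_{t,T}}\E\big[V(\rho,X^{u;t,x}_\rho)\big]\le v_2(t,x).
\]
Optimizing over $v_1$ and $v_2$ shows that the middle term equals $V(t,x)$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{bde}
E.~Bayraktar, H.~Ding, and I.~Ekren, \emph{Target-generated Dirichlet problems in state-constrained stochastic control}, preprint (2026), arXiv:2610.05687.

\bibitem{bs-linear}
E.~Bayraktar and M.~S\^{\i}rbu, \emph{Stochastic Perron's method and verification without smoothness using viscosity comparison: the linear case}, Proc. Amer. Math. Soc. \textbf{140} (2012), 3645--3654.

\bibitem{bs}
E.~Bayraktar and M.~S\^{\i}rbu, \emph{Stochastic Perron's method for Hamilton-Jacobi-Bellman equations}, SIAM J. Control Optim. \textbf{51} (2013), 4274--4294, arXiv:1212.2170.

\bibitem{bs-dynkin}
E.~Bayraktar and M.~S\^{\i}rbu, \emph{Stochastic Perron's method and verification without smoothness using viscosity comparison: obstacle problems and Dynkin games}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1399--1412.

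\bibitem{bt}
B.~Bouchard and N.~Touzi, \emph{Weak dynamic programming principle for viscosity solutions}, SIAM J. Control Optim. \textbf{49} (2011), 948--962.

\bibitem{bcs}
M.~Broadie, J.~Cvitani\'c, and H.~M. Soner, \emph{Optimal replication of contingent claims under portfolio constraints}, Rev. Financ. Stud. \textbf{11} (1998), 59--79.

\bibitem{cc}
L.~A. Caffarelli and X.~Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ., vol.~43, 1995.

\bibitem{cil}
M.~G. Crandall, H.~Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{fv}
W.~H. Fleming and D.~Vermes, \emph{Convex duality approach to the optimal control of diffusions}, SIAM J. Control Optim. \textbf{27} (1989), 1136--1155.

\bibitem{hkm}
J.~Heinonen, T.~Kilpel\"ainen, and O.~Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

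\bibitem{ishii}
H.~Ishii, \emph{Perron's method for Hamilton-Jacobi equations}, Duke Math. J. \textbf{55} (1987), 369--384.

\bibitem{neveu}
J.~Neveu, \emph{Discrete-parameter martingales}, North-Holland, 1975.

\bibitem{pham}
H.~Pham, \emph{Continuous-time stochastic control and optimization with financial applications}, Springer, 2009.

\bibitem{rokhlin}
D.~B. Rokhlin, \emph{Stochastic Perron's method for optimal control problems with state constraints}, Electron. Commun. Probab. \textbf{19} (2014), no.~73, 1--15.

\bibitem{sirbu-games}
M.~S\^{\i}rbu, \emph{Stochastic Perron's method and elementary strategies for zero-sum differential games}, SIAM J. Control Optim. \textbf{52} (2014), arXiv:1305.5083.

\bibitem{sirbu-asymptotic}
M.~S\^{\i}rbu, \emph{Asymptotic Perron's method and simple Markov strategies in stochastic games and control}, SIAM J. Control Optim. \textbf{53} (2015), arXiv:1402.7030.

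\bibitem{swiech}
A.~\'Swi\c{e}ch, \emph{Another approach to the existence of value functions of stochastic differential games}, J. Math. Anal. Appl. \textbf{204} (1996), 884--897.

\end{thebibliography}

\end{document}
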